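\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cl}{Claim}
\newtheorem{defn}{Definition}

\newcommand{\cN}{\mathsf N}
\newcommand{\cW}{\mathsf W}
\newcommand{\cS}{\mathsf S}
\newcommand{\cE}{\mathsf E}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\title{An Inverse Arctic Circle Theorem for Aztec Diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jockusch, Propp, and Shor showed that a uniformly random domino tiling of a large Aztec diamond is frozen outside the inscribed circle. Doubly periodic weights on the dominoes produce other arctic curves, which Berggren and Borodin, among others, have computed from the weights.

We solve the inverse problem. A compact subset of the diamond can be approximated by the temperate zones of doubly periodic weightings if and only if it is convex and meets all four sides. The weights are built from a planar electrical network, and freezing is proved at the level of individual dominoes by shifting contours in an exact formula for the expected height.
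\end{abstract}

\maketitle

\section{Introduction}

Domino tilings of Aztec diamonds appear as the terms of the Laurent polynomials produced by the \emph{octahedron recurrence}:
\begin{equation}\label{eq:oct}
T_{i,j,n+1}T_{i,j,n-1}=a\,T_{i-1,j,n}T_{i+1,j,n}+b\,T_{i,j-1,n}T_{i,j+1,n}.
\end{equation}
Here $a$ and $b$ are positive constants, $T_{i,j,n}$ is defined when $i+j+n$ is even, and initial values are given for $n=0$ and $n=-1$. This description goes back to Robbins and Rumsey \cite{RR} and to Elkies, Kuperberg, Larsen, and Propp \cite{EKLP}, and was generalized by Speyer \cite{Sp}. Positive initial values turn each polynomial into a probability measure on tilings.

A large random tiling has four \emph{polar regions}, one in each corner, where the dominoes are laid like bricks. What remains is the \emph{temperate zone}, and its boundary is the \emph{arctic curve}. For the uniform measure this curve is a circle \cite{JPS}, and a bias between horizontal and vertical dominoes turns it into an ellipse \cite{CEP}. Weights of longer period give curves of higher degree \cite{DS,CJ,Be}. Berggren and Borodin \cite{BB1} found the curve for generic doubly periodic weights, and their work was extended by Boutillier and de Tili\`ere \cite{BT} and by Bobenko and Bobenko \cite{BoBo}. The zero-temperature limit is described in \cite{BB2}.

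All of these results start from the weights and arrive at the curve. The inverse problem asks which curves can occur. For stationary first passage percolation the corresponding question was settled by H\"aggstr\"om and Meester \cite{HM}, who showed that convexity and symmetry are the only restrictions on a limit shape. For dimers it has, to our knowledge, remained open. The known curves are far from arbitrary. For instance, the opposite points of tangency of an arctic ellipse are symmetric about the center, and one might expect some relation among the four polar regions to survive for all periods.

We will show that there is no such relation. Every compact convex set that meets the four sides of the diamond is, to any desired accuracy, the temperate zone of a doubly periodic weighting (Theorem \ref{thm:main}), and no other set is (Theorem \ref{thm:class}). Approximation is the most one can ask for, since the arctic curves of periodic models are algebraic; see \cite{Pi}.

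The proof has an analytic half and a geometric half. Differentiating \eqref{eq:oct} gives a linear recurrence for expected exponents, and moving a contour of integration then gives exponential decay in the frozen regions. Petersen and Speyer \cite{PS} used this technique for constant initial values, and Di Francesco and Soto-Garrido \cite{DS} extended the linear recurrence to certain periodic ones. We apply it to Fock's theta function weights \cite{Fo,BCT} and obtain a double contour integral for the expected height, a relative of the formula in \cite{BT} for the inverse Kasteleyn matrix. When the underlying Riemann surface degenerates, the arctic curve is governed by an electrical network. This was discovered by Berggren and Borodin \cite{BB2}, and we prove a version of it with exponential bounds. The main new step is the geometric half, in which we construct a network for any prescribed convex set.

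\subsection{Weighted Aztec diamonds}\label{sec:weights}

We regard tilings as perfect matchings in the square grid with vertex set $(\mathbb Z+\frac12)^2$. A face of the grid is named by its center $(i,j)\in\mathbb Z^2$, and is \emph{even} or \emph{odd} according to the parity of $i+j$. Let $o=(i_0,j_0)$ and $n\geq0$, with $i_0+j_0+n$ even. The \emph{Aztec diamond} of order $n$ and center $o$ is the subgraph on the vertices within $\ell^1$-distance $n$ of $o$. Its \emph{faces} are the faces of the grid within the same distance. The parity condition keeps the checkerboard coloring in a fixed position relative to the corners.

A \emph{weighting} assigns a positive number to each edge of the grid. It is \emph{doubly periodic} if it is invariant under $L\mathbb Z^2$ for some even $L$. A random tiling is a perfect matching of the diamond chosen with probability proportional to the product of its weights.

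Write $\tau_f$ for the initial value $T_{f,0}$ or $T_{f,-1}$, as $f$ is even or odd. Then by \cite{Sp},
\begin{equation}\label{eq:laurent}
T_{o,n}=\sum_M a^{\mathrm{hor}(M)/2}\,b^{\mathrm{ver}(M)/2}\prod_f\tau_f^{\,1-\deg_M f}.
\end{equation}
The sum is over tilings $M$, with $\mathrm{hor}(M)$ horizontal and $\mathrm{ver}(M)$ vertical edges. The product is over the faces of the diamond, and $\deg_M f$ is the number of edges of $M$ around $f$. So the terms of \eqref{eq:laurent} are proportional to the probabilities for the weighting that gives the edge between faces $f$ and $f'$ the weight
\begin{equation}\label{eq:w}
\frac{\sqrt a}{\tau_f\tau_{f'}}\ \text{ if it is horizontal},\qquad
\frac{\sqrt b}{\tau_f\tau_{f'}}\ \text{ if it is vertical}.
\end{equation}

It helps to change coordinates. We replace $(i,j,n)$ by
\[
m(i,j,n)=\tfrac12\,(n+i+j,\ -n+i-j,\ n-i-j,\ -n-i+j),
\]
an integer vector with sum zero. If $e_{rs}=e_r-e_s$ denotes a difference of standard basis vectors, \eqref{eq:oct} becomes
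\begin{equation}\label{eq:oct2}
T_{m+e_{12}+e_{34}}T_m=a\,T_{m+e_{14}}T_{m+e_{32}}+b\,T_{m+e_{12}}T_{m+e_{34}}.
\end{equation}

\subsection{Heights}

Number the northeast, northwest, southwest, and southeast sides of the diamond $1,2,3,4$. Each corner $c=(k,l)$ lies on an odd side $k$ and an even side $l$:
\[
\cN=(1,2),\qquad \cW=(3,2),\qquad \cS=(3,4),\qquad \cE=(1,4).
\]
We write $k'$ and $l'$ for the sides opposite $k$ and $l$.

The odd faces of the diamond form a tilted $n\times n$ array, on which the numbers $\deg_M f-1$ form an alternating sign matrix \cite{EKLP}. The two diagonal lines through an even face $f$ cut this array into four blocks. Put
\[
d=m(o,n)-m(f,0).
\]
Then $d_1,d_3\geq0\geq d_2,d_4$, and $|d_r|$ is the number of rows of the array between $f$ and side $r$.

\begin{defn}
The \emph{height} $h_c(f)$ is the sum of the entries in the block at the corner $c$.
\end{defn}

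Every row of an alternating sign matrix has sum $1$, so
\begin{equation}\label{eq:margins}
h_{k2}+h_{k4}=d_k,\qquad h_{1l}+h_{3l}=-d_l.
\end{equation}
The partial sums of a row are $0$ or $1$. Hence $h_c$ is a nonnegative integer, and it drops by $0$ or $1$ when $f$ takes a diagonal step toward side $k$ or side $l$. Up to sign, $4h_c$ is the difference between Thurston's height function of the tiling and that of the brickwork pattern belonging to $c$; see \cite{EKLP}.

\subsection{Weights from a Riemann surface}\label{sec:fock}

We recall some standard facts from \cite{Fay,BCT}. Let $\Omega$ be a compact bordered Riemann surface homeomorphic to a disc with $g$ holes, and let $p_1,\dots,p_4$ lie in this order on its outer boundary. Let $\Sigma$ be the double of $\Omega$, with the boundaries of the holes as $A$-cycles. The normalized holomorphic differentials $\omega_1,\dots,\omega_g$ are real along $\partial\Omega$, and the period matrix is purely imaginary. By Poisson summation, the theta function $\theta$ is positive on $\mathbb R^g$. It is also $\mathbb Z^g$-periodic.

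Inside $\theta$ we write points for their images under the Abel map, lifting the $p_r$ along one arc of the outer boundary. Then $t_m=\sum m_rp_r$ is real. Let $E(P,Q)$ be the prime form, which behaves like $P-Q$ near the diagonal. For $\delta\in\mathbb R^4$ with sum zero,
\[
\eta_\delta=\sum_r\delta_r\,d\log E(\cdot,p_r)
\]
is the unique differential with residues $\delta_r$ at simple poles $p_r$ and with vanishing $A$-periods. By uniqueness it is real along $\partial\Omega$.

Put $S_t(P,Q)=\theta(t+P-Q)/(\theta(t)E(P,Q))$. Fay's identity \cite[Corollary 2.19]{Fay} says that
\begin{equation}\label{eq:fay}
\det\big[S_t(P_i,Q_j)\big]=\frac{\theta(t+\sum P_i-\sum Q_j)}{\theta(t)}\,
\frac{\prod_{i<j}E(P_i,P_j)E(Q_j,Q_i)}{\prod_{i,j}E(P_i,Q_j)}.
\end{equation}
Applied to $(p_1,p_3;\,p_2,p_4)$, it shows that $T_m=\theta(t_m)$ solves \eqref{eq:oct2} with
\[
a=\frac{E(p_1,p_2)E(p_3,p_4)}{E(p_1,p_3)E(p_2,p_4)}=\exp\int_{p_3}^{p_2}\eta_{e_{14}},\qquad
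b=\frac{E(p_1,p_4)E(p_2,p_3)}{E(p_1,p_3)E(p_2,p_4)}=\exp\int_{p_2}^{p_1}\eta_{e_{43}}.
\]
Both integrals run along boundary arcs free of poles, so $a,b>0$. We call the resulting weighting \eqref{eq:w} the \emph{Fock weighting} of $\Omega$.

\subsection{Frozen regions}

An even face $f$ belongs to the polar region of $c$ if $h_c(f)=0$. Up to a boundary layer of bounded width, this is the polar region of \cite{JPS}. We scale the diamond to
\[
D=\{x\in\mathbb R^2:|x_1|+|x_2|\leq1\}
\]
by $x=(f-o)/n$. Then $d=n\delta(x)$, where
\[
\delta(x)=\tfrac12\,(1-x_1-x_2,\ -1-x_1+x_2,\ 1+x_1+x_2,\ -1+x_1-x_2).
\]

\begin{defn}
The \emph{temperate zone} $Z_n\subset D$ is the set of scaled even faces at which all four heights are positive. A subset of $D$ is \emph{inscribed} if it is compact and convex and meets each of the four closed sides.
\end{defn}

Our aim is to choose the weights so that $Z_n$ is close to a given inscribed set.

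\section{The inverse arctic circle theorem}

\subsection{Expected heights}

Fix an even face $f$ and a corner $c=(k,l)$, and let the diamond vary. Put $m'=m(f,0)$. The diamonds having $f$ as a face correspond to the points $m=m(o,n)$ for which $d=m-m'$ lies in the cone $d_1,d_3\geq0\geq d_2,d_4$. Let $v_m$ be the expected value of $h_c(f)$ in that diamond, for a weighting of the form \eqref{eq:w}.

\begin{thm}\label{thm:lin}
On the boundary of the cone,
\begin{equation}\label{eq:bdry}
v_m=0\ \text{ if } d_kd_l=0,\qquad v_m=-d_l\ \text{ if } d_{k'}=0,\qquad v_m=d_k\ \text{ if } d_{l'}=0.
\end{equation}
For every $m$ with $d$ in the cone,
\begin{equation}\label{eq:lin}
v_{m+e_{12}+e_{34}}+v_m=\alpha_m(v_{m+e_{14}}+v_{m+e_{32}})+(1-\alpha_m)(v_{m+e_{12}}+v_{m+e_{34}}),
\end{equation}
where $\alpha_m=aT_{m+e_{14}}T_{m+e_{32}}/(T_mT_{m+e_{12}+e_{34}})$. These equations determine $v$.
\end{thm}

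\begin{proof}
On the boundary some blocks are empty, and \eqref{eq:bdry} follows from \eqref{eq:margins}.

The block that defines $h_c(f)$ consists of the odd faces of the diamond in a fixed quadrant with apex $f$. Let $\partial=-\sum\tau_{f'}\,\partial/\partial\tau_{f'}$, summed over all odd faces $f'$ in that quadrant. By \eqref{eq:laurent}, $v_m=\partial\log T_m$. Applying $\partial$ to the logarithm of \eqref{eq:oct2} gives \eqref{eq:lin}.

Every interior lattice point of the cone is obtained from a point of the cone by adding $e_{12}+e_{34}$. So $v$ is determined by induction on $n$.
\end{proof}

\subsection{A contour integral}

For a Fock weighting we can solve this recurrence. Define
\[
\Psi(P,Q)=\frac{\theta(t_m+P-Q)\,\theta(t_{m'}+Q-P)}{\theta(t_m)\,\theta(t_{m'})\,E(P,Q)^2}\,
\prod_{r=1}^4\left(\frac{E(P,p_r)}{E(Q,p_r)}\right)^{d_r}.
\]
The product is $\exp\int_Q^P\eta_d$. Since $t_m-t_{m'}=t_d$, the multipliers of $\theta$ and $E$ cancel, and $\Psi$ is a single-valued meromorphic differential on $\Sigma$ in each variable. Apart from a double pole on the diagonal, it can have poles only at $P=p_2,p_4$ and $Q=p_1,p_3$, and the order of the pole at $p_r$ is at most $|d_r|$. Expanding near the diagonal gives
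\begin{equation}\label{eq:diag}
\Res_{Q=P}\Psi=-(\eta_d+\nu)(P),\qquad \Res_{P=Q}\Psi=(\eta_d+\nu)(Q),
\end{equation}
where
\[
\nu=\sum_j\big(\partial_j\log\theta(t_m)-\partial_j\log\theta(t_{m'})\big)\,\omega_j .
\]
The differential $\nu$ is holomorphic, and it is bounded independently of $m$ and $m'$.

\begin{thm}\label{thm:res}
For the Fock weighting of $\Omega$,
\[
\mathbb E\,h_c(f)=-\Res_{P=p_l}\ \Res_{Q=p_k}\Psi(P,Q).
\]
\end{thm}

\begin{proof}
We check that the right side satisfies the equations of Theorem \ref{thm:lin}. The two residues may be taken in either order.

If $d_kd_l=0$, one of the poles is absent and the value is $0$. If $d_{k'}=0$, the only poles in $Q$ are $p_k$ and $P$. By \eqref{eq:diag} the inner residue is then $(\eta_d+\nu)(P)$, and the value is $-d_l$. If $d_{l'}=0$, the same argument in the variable $P$ gives $d_k$. This is \eqref{eq:bdry}.

Next write $\Psi=-\Phi_m(P,Q)\Phi_{m'}(Q,P)$, where
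\[
\Phi_m=\Pi_m\,S_{t_m}(P,Q),\qquad \Pi_m=\prod_r\big(E(P,p_r)/E(Q,p_r)\big)^{m_r}.
\]
It suffices to show that $\Phi_m$ satisfies \eqref{eq:lin}. Let $S=S_{t_m}$. For $r\in\{1,3\}$ and $s\in\{2,4\}$ put
\[
J_{rs}=S(p_r,p_s),\qquad y_s=S(P,p_s),\qquad z_r=S(p_r,Q).
\]
Dividing one instance of \eqref{eq:fay} by another, we find
\[
\Phi_{m+e_{rs}}=\Phi_m-\Pi_m\frac{y_sz_r}{J_{rs}},\qquad
\Phi_{m+e_{12}+e_{34}}=\Phi_m-\Pi_m\,yJ^{-1}z .
\]
The identity \eqref{eq:fay} also gives $\alpha_m=-J_{14}J_{32}/\det J$ and $1-\alpha_m=J_{12}J_{34}/\det J$. So \eqref{eq:lin} reduces to
\[
yJ^{-1}z=\frac{y_2z_1J_{34}+y_4z_3J_{12}-y_4z_1J_{32}-y_2z_3J_{14}}{\det J},
\]
which is Cramer's rule.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Inverse Arctic Circle]\label{thm:main}
Let $K\subset D$ be inscribed and let $\epsilon>0$. There are a doubly periodic weighting and constants $C,\rho>0$ such that, in every Aztec diamond of order $n$, the Hausdorff distance between $Z_n$ and $K$ is at most $\epsilon$ with probability at least $1-Ce^{-\rho n}$.
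\end{thm}

For example, the four points of tangency may be placed anywhere on the four sides. One polar region may fill nearly half of the diamond while the other three nearly vanish.

The link between $K$ and the weights is an electrical network. By a \emph{network} we mean a triangulation of a quadrilateral, with a positive conductance $\kappa_{uv}$ on each interior edge. The boundary vertices, or \emph{terminals}, are $\cN,\cW,\cS,\cE$ in this order. We allow no multiple edges and no edge between opposite terminals. The terminals receive the potentials
\[
V_\cN=\frac{1-2x_2}4,\qquad V_\cW=\frac{-1-2x_1}4,\qquad V_\cS=\frac{1+2x_2}4,\qquad V_\cE=\frac{-1+2x_1}4,
\]
which are chosen so that
\begin{equation}\label{eq:jumps}
(V_\cN-V_\cE,\ V_\cW-V_\cN,\ V_\cS-V_\cW,\ V_\cE-V_\cS)=\delta(x).
\end{equation}
Kirchhoff's law $\sum_u\kappa_{uv}(V_u-V_v)=0$ at the interior vertices $v$ then makes every potential $V_v$ an affine function of $x$.

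Let $x$ be in the interior of $D$. We say $x$ is \emph{warm} at $c=\cN$ or $\cS$ if $V_c(x)>V_v(x)$ for every neighbor $v$ of $c$. It is warm at $c=\cW$ or $\cE$ if $V_c(x)<V_v(x)$ for every neighbor. It is \emph{cold} at $c$ if the opposite strict inequality holds for some neighbor. Finally, $x$ is \emph{generic} if $V_u(x)\neq V_v(x)$ for every edge $uv$.\footnote{For a single interior vertex with four equal conductances, the points warm at all terminals form the square $|x_1|,|x_2|<1/2$. This is the familiar low-temperature limit of the two-periodic Aztec diamond.}

Call an inscribed set $K$ \emph{smooth} if it has a unique supporting line at each boundary point. Such a set contains no corner of $D$. Choose a point of $K$ on each side, and let $\Delta_c$ be the triangle spanned by $c$ and the two chosen points adjacent to it. The four triangles cover $D\setminus K$. The theorem rests on two lemmas.

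\begin{lem}\label{lem:net}
Let $K$ be a smooth inscribed set. Let $Y$ be a finite subset of the interior of $K$, and for each corner $c$ let $X_c$ be a finite subset of $\Delta_c\setminus K$ in the interior of $D$. There is a network in which every point of $Y$ is warm at all four terminals and every point of $X_c$ is cold at $c$. In this network the potentials of adjacent vertices are distinct affine functions.
\end{lem}

\begin{lem}\label{lem:asym}
Fix a network and a finite set $X$ of generic points. There is a doubly periodic weighting such that, for $x\in X$ and even faces $f=o+nx+O(1)$,
\[
\mathbb E\,h_c(f)=
\begin{cases}
O(e^{-n})&\text{if $x$ is cold at $c$},\\
\rho(x,c)\,n+O(1)\ \text{ with }\rho(x,c)>0&\text{if $x$ is warm at $c$}.
\end{cases}
\]
\end{lem}

The lemmas are proved in the next two subsections. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
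We may assume that $K$ is smooth, by replacing it with $(1-s)K+sK_0$, where $K_0$ is the inscribed disc and $s>0$ is small.

Let $C_c$ be the open cone of vectors making an angle less than $\pi/4$ with the vector from the origin to $c$. The height $h_c$ does not increase along vectors in $C_c$. Let $F_c$ be the compact set of points of $\Delta_c$ at distance at least $\epsilon$ from $K$. If $y\in F_c$ and $s>0$ is small, then $x=y-sc$ lies in $\Delta_c\setminus K$ and in the interior of $D$, and $y\in x+C_c$. So there is a finite set $X_c$ of such points $x$ with
\[
F_c\subset\bigcup_{x\in X_c}(x+C_c).
\]
Choose also a finite set $Y$ in the interior of $K$ that comes within distance less than $\epsilon/2$ of every point of $K$.

Take the network of Lemma \ref{lem:net}. The points that are not generic lie on finitely many lines, and all our requirements on $X_c$ and $Y$ are open. So we may move these points slightly to make them generic. Take the weighting that Lemma \ref{lem:asym} provides for their union.

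Let $x\in X_c$, and let $f$ be an even face nearest to $o+nx$. Since $h_c(f)$ is a nonnegative integer, it vanishes with probability $1-O(e^{-n})$. If this happens for all $c$ and all $x\in X_c$, and $n$ is large, then by monotonicity $Z_n$ avoids every $F_c$. So $Z_n$ lies within $\epsilon$ of $K$.

Now let $f$ be an even face nearest to $o+ny$, with $y\in Y$. We use the martingale argument of \cite{CEP}. Reveal the values of $h_c$ one at a time along a diagonal from the boundary to $f$. There are at most $n$ steps, each with at most two outcomes, which differ by $1$. For any positive edge weights, the weight of a tiling is the exponential of an affine function of its height function. So by Holley's inequality conditional expectations are monotone in the prescribed heights, and they increase by $1$ when all prescribed heights, including those on the boundary, do. Each step therefore changes the conditional expectation of $h_c(f)$ by at most $1$. Azuma's inequality gives
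\[
\mathbb P(h_c(f)=0)\leq\exp\big(-(\mathbb E\,h_c(f))^2/2n\big),
\]
which is exponentially small by Lemma \ref{lem:asym}. Outside an event of exponentially small probability, then, $Z_n$ has a point within $O(1/n)$ of each point of $Y$. This completes the proof.
\end{proof}

\subsection{Building the network}

For Lemma \ref{lem:net} we need two claims. The first describes one corner of $K$ by a concave function, and the second turns concave functions into conductances.

\begin{cl}\label{cl:support}
Let $K$ be smooth and inscribed, and let $c$ be a corner. Let $\ell_0,\ell_1$ be affine functions, positive inside $D$, that vanish on the two sides through $c$. Let $R$ be an affine function that is positive at $c$ and nonnegative at the other two vertices of $\Delta_c$. For $0<t<1$ put
\[
\ell_t=(1-t)\ell_0+t\ell_1,\qquad \phi_c(t)=\inf\{\ell_t(x)/R(x):x\in K,\ R(x)>0\}.
\]
Then $\phi_c$ is positive and strictly concave, and $\ell_t-\phi_c(t)R$ is nonnegative on $K$ and positive in its interior. For each $x\in\Delta_c\setminus K$ there is a $t$ for which this function is negative at $x$.
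\end{cl}

\begin{proof}[Proof of Claim \ref{cl:support}]
Since $R(c)\ne0$, the functions $\ell_0,\ell_1,R$ are a basis for the affine functions. By smoothness $K$ meets the interior of $\Delta_c$, where $R>0$. Also $\ell_t>0$ on $K$, as $c\notin K$. So the infimum is positive and is attained at some point $x_t$. The nonzero function $\ell_t-\phi_c(t)R$ is nonnegative on $K$ and vanishes at $x_t$, so it defines a supporting line there.

As an infimum of affine functions of $t$, $\phi_c$ is concave. If it were affine near $t$, the point $x_t$ would attain the infimum for all nearby parameters. It would then lie on infinitely many supporting lines, contrary to smoothness.

Finally, given $x\in\Delta_c\setminus K$, choose an affine function $\ell$ that is positive on $K$ and negative at $x$. Two vertices of $\Delta_c$ are in $K$, so $\ell(c)<0$. Write $\ell=s_0\ell_0+s_1\ell_1-sR$. Evaluating at $c$ shows that $s>0$, and evaluating at the other two vertices shows that $s_0,s_1>0$. After scaling, $\ell=\ell_t-sR$, and then $s\leq\phi_c(t)$. From $\ell(x)<0$ we get $R(x)>0$, and so $\ell_t(x)-\phi_c(t)R(x)\leq\ell(x)<0$.
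\end{proof}

\begin{cl}\label{cl:chain}
Let $u_0,u_1,u,w$ be four vertices with given potentials. Join $u_0$ to $u_1$ by a path through new vertices $q_1,\dots,q_M$, and join each $q_j$ to $u$ and to $w$. Let $0<t_1<\dots<t_M<1$, and let $\phi,\psi$ be positive and strictly concave on $(0,1)$. There are positive conductances on the new edges for which the potentials
\[
V_{q_j}=\frac{(1-t_j)V_{u_0}+t_jV_{u_1}+\phi(t_j)V_u+\psi(t_j)V_w}{z_j},\qquad z_j=1+\phi(t_j)+\psi(t_j),
\]
satisfy Kirchhoff's law at every $q_j$. The conductance of $q_jw$ is $z_j\mu_j$, where $\mu_j$ does not depend on $\phi$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl:chain}]
Put $q_0=u_0$, $q_{M+1}=u_1$, $t_0=0$, and $t_{M+1}=1$, and set $\phi=\psi=0$ at $0$ and $1$. For a sequence $(y_j)$ let
\[
y_j''=\frac{y_{j+1}-y_j}{t_{j+1}-t_j}-\frac{y_j-y_{j-1}}{t_j-t_{j-1}}.
\]
The sequences $\phi(t_j)$ and $\psi(t_j)$ have second differences $-\lambda_j$ and $-\mu_j$, with $\lambda_j,\mu_j>0$. Give $q_jq_{j+1}$ the conductance $z_jz_{j+1}/(t_{j+1}-t_j)$, give $q_ju$ the conductance $z_j\lambda_j$, and give $q_jw$ the conductance $z_j\mu_j$. With $y_j=z_jV_{q_j}$, the current entering $q_j$ along the path is
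\[
z_jy_j''-y_jz_j''=-z_j\lambda_j(V_u-V_{q_j})-z_j\mu_j(V_w-V_{q_j}).
\]
This cancels the current entering from $u$ and $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
We build a chain from west to east to shape the north and south corners, and then attach a transverse chain at each of its ends.

Apply Claim \ref{cl:support} at $\cN$ with
\[
(\ell_0,\ell_1,R)=(V_\cN-V_\cW,\ V_\cN-V_\cE,\ V_\cS-V_\cN).
\]
Here $R=x_2$, so the hypotheses hold. Apply it at $\cS$ with the roles of $\cN$ and $\cS$ exchanged. Choose $t_1<\dots<t_M$, with $M\geq2$, to include a parameter that gives a negative value for each point of $X_\cN$ and of $X_\cS$. Now use Claim \ref{cl:chain} with
\[
(u_0,u_1,u,w)=(\cW,\cE,\cN,\cS),\qquad \phi=\phi_\cS,\qquad \psi=\phi_\cN.
\]
Then $z_j(V_\cN-V_{q_j})=\ell_{t_j}-\phi_\cN(t_j)R$, and similarly at $\cS$. So
\begin{equation}\label{eq:onK}
V_{q_j}\leq V_\cN\quad\text{and}\quad V_{q_j}\leq V_\cS\qquad\text{on }K,
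\end{equation}
strictly on $Y$. The points of $X_\cN$ are cold at $\cN$, and those of $X_\cS$ are cold at $\cS$.

Next let $q=q_1$, and apply Claim \ref{cl:support} at $\cW$ with
\[
(\ell_0,\ell_1,R)=(V_\cN-V_\cW,\ V_\cS-V_\cW,\ V_\cW-V_q).
\]
At the west corner $V_\cN=V_\cS=V_\cW>V_\cE$, so $R>0$ there. On the two adjacent sides $V_\cW$ equals $V_\cN$ or $V_\cS$, so $R\geq0$ at the other vertices of $\Delta_\cW$ by \eqref{eq:onK}. Choose parameters $s_1<\dots<s_{M'}$, with $M'\geq1$, that give negative values for the points of $X_\cW$. Delete the edge $q\cW$, and insert the chain $r_1,\dots,r_{M'}$ of Claim \ref{cl:chain} with
\[
(u_0,u_1,u,w)=(\cN,\cS,\cW,q),\qquad \phi(s)=\Lambda s(1-s),\qquad \psi=\phi_\cW.
\]
Here $\Lambda$ is a large constant. The graph is again a triangulation.

We must restore Kirchhoff's law at $q$. The new edges carry into $q$ the current
\[
\sum_j\mu_j\Big((1-s_j)(V_\cN-V_q)+s_j(V_\cS-V_q)+\Lambda s_j(1-s_j)(V_\cW-V_q)\Big).
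\]
Multiply all the new conductances by $\kappa_{q\cW}/(\Lambda\sum_j\mu_js_j(1-s_j))$. The last terms then replace exactly the current of the deleted edge. The others are multiples of $V_\cN-V_q$ and $V_\cS-V_q$ with coefficients $O(1/\Lambda)$. For large $\Lambda$ we can cancel them by lowering $\kappa_{q\cN}$ and $\kappa_{q\cS}$, which stay positive. The potentials $V_{q_j}$ are unchanged.

The difference $V_{r_j}-V_\cW$ is a positive multiple of $\ell_{s_j}-\phi_\cW(s_j)R$. So the points of $Y$ are warm at $\cW$, and those of $X_\cW$ are cold there. As $\Lambda\to\infty$ we have $V_{r_j}\to V_\cW$, and $V_\cW<V_\cN,V_\cS$ inside $D$. So for large $\Lambda$ the points of $Y$ remain warm at $\cN$ and $\cS$. We treat $\cE$ in the same way, using $q_M$.

It remains to check that adjacent potentials are distinct. The four terminal potentials are affinely independent, and so are $V_\cN,V_\cS,V_\cW,V_q$. The vertices of each chain have distinct positive barycentric coordinates with respect to the four vertices to which the chain is attached. The lemma follows.
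\end{proof}

\subsection{Asymptotic analysis}

We now fix a network and turn it into a Riemann surface.

Let $\Gamma$ be the dual graph. It has a trivalent vertex for each triangle, an edge of length $\kappa_{uv}$ across each interior edge $uv$, and an infinite ray across each boundary edge. Number the rays $1,2,3,4$ as they cross $\cE\cN$, $\cN\cW$, $\cW\cS$, $\cS\cE$, and write $\infty_r$ for the end of ray $r$.

For a point $x$, let $\gamma$ be the conjugate of the potential. This is a continuous function on $\Gamma$, linear on each edge. Its slope on the edge dual to $uv$ is $V_u(x)-V_v(x)$, in the direction that has $u$ on a fixed side. Kirchhoff's law says that $\gamma$ is well defined up to a constant. The three outgoing slopes at a vertex sum to zero. By \eqref{eq:jumps} we can choose the side so that the outgoing slope on ray $r$ is $-\delta_r(x)$. Thus $\gamma\to-\infty$ on rays $1$ and $3$, and $\gamma\to+\infty$ on rays $2$ and $4$. The point $x$ is warm at $c=(k,l)$ exactly when $\gamma$ is strictly increasing along the boundary of the face $c$, from $\infty_k$ to $\infty_l$.

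Given a large number $\beta$, replace each edge of $\Gamma$ by a Euclidean rectangle of width $1$ and length $\beta\kappa_{uv}$, and each ray by a half-strip of width $1$. At each vertex of $\Gamma$, halve the three short sides that meet there and glue neighboring halves isometrically. Add a point $p_r$ at the end of each half-strip. The result is a surface $\Omega(\beta\kappa)$ as in Section \ref{sec:fock}. It has a hole with boundary $\partial_v$ for each interior vertex $v$, and an outer boundary arc $\partial_c$ for each terminal. Collapsing cross-sections gives a map $\pr$ from the double, with the $p_r$ removed, onto $\Gamma$. Its fibers over points inside edges are circles.

The differential $\eta_{\delta(x)}$ has a single-valued primitive on $\Omega$, since its $A$-periods vanish. The imaginary part of the primitive is constant on each $\partial_v$ and each $\partial_c$, and jumps by $\pi\delta_r$ at $p_r$, up to a common sign. By \eqref{eq:jumps} we can write the primitive as $\pi(G\pm i\hat V)$, with $\hat V=V_c(x)$ on $\partial_c$. Let $\hat V_v$ be the value of $\hat V$ on $\partial_v$. It is an affine function of $x$. The function $G$ extends by reflection to $\Sigma$, with logarithmic singularities at the $p_r$.

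We need three more claims. The first is an elementary case of the degeneration of differentials studied in \cite{GKN,La}.

\begin{cl}\label{cl:degen}
As $\beta\to\infty$, we have $\hat V_v=V_v+O(1/\beta)$ and, for a suitable choice of additive constant, $G=\beta\,\gamma\circ\pr+O(1)$. The bounds are uniform for $x\in D$ and for $\kappa$ in a compact set of positive conductances.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl:degen}]
The function $\hat V$ is bounded, harmonic, and not constant. Its flux through each $\partial_v$ is zero, so by Hopf's lemma it has no extremum there. Hence $|\hat V|\leq\max_c|V_c(x)|\leq1$.

On the rectangle or half-strip dual to $uv$, subtract from $\hat V$ the linear function with the values $\hat V_u$ and $\hat V_v$ on the long sides. The difference is a bounded harmonic function vanishing on those sides. Its gradient is $O(e^{-\pi s})$ at distance $s\geq1$ from the short sides. On this part of the rectangle, $G$ is therefore within $O(1)$ of a linear function of slope $\hat V_u-\hat V_v$.

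The parts of $\Omega$ within distance $2$ of the gluings have a fixed shape. By reflection and interior estimates, $G$ has bounded oscillation within distance $1$ of each gluing. Since $G$ returns to its value after a circuit of $\partial_v$,
\[
\sum_u\beta\kappa_{uv}(\hat V_u-\hat V_v)=O(1).
\]
So the numbers $\hat V_v$ satisfy Kirchhoff's equations up to $O(1/\beta)$, with the correct boundary values. This gives the first estimate. The second follows, since the slopes on the half-strips are exact.
\end{proof}

\begin{cl}\label{cl:per}
There are sequences $\beta_j\to\infty$ and $\kappa^{(j)}\to\kappa$ such that the Fock weighting of $\Omega(\beta_j\kappa^{(j)})$ is doubly periodic.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl:per}]
We first show that the weighting is periodic if all the gradients $\nabla\hat V_v$, taken with respect to $x$, are rational. If $x\in\mathbb Z^2$ is even, then $m(x,0)=\delta(0)-\delta(x)$. The homology of $\Sigma$ is generated by the $A$-cycles and the doubles of arcs joining the holes to the outer boundary. Along such a double, the period of $\eta_{m(x,0)}$ is $\pm2\pi i\,(\nabla\hat V_v-\nabla V_c)\cdot x$. So for a suitable even $L$, all the periods lie in $2\pi i\mathbb Z$ when $x\in L\mathbb Z^2$. By Abel's theorem $t_{m(x,0)}$ is then in the period lattice. Being real, it lies in $\mathbb Z^g$. Hence the initial values $\tau_f$ are $L\mathbb Z^2$-periodic.

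Now consider the points $y_v=\nabla V_v\in\mathbb R^2$. The terminals go to the corners of a square, and each other point is a weighted average of its neighbors. By Tutte's theorem \cite{Tu,Fl}, this is an embedding of the triangulation, so no triangle is degenerate.

We show that the map $\kappa\mapsto(y_v)\in\mathbb R^{2g}$ is a submersion. Its derivative sends $\dot\kappa$ to the inverse of the Dirichlet Laplacian applied to the vector $\big(\sum_u\dot\kappa_{uv}(y_u-y_v)\big)_v$. If these vectors did not span $\mathbb R^{2g}$, there would be vectors $w_v\in\mathbb R^2$, vanishing at the terminals but not everywhere, with
\[
(w_u-w_v)\cdot(y_u-y_v)=0\qquad\text{for every edge }uv.
\]
But if $w$ vanishes at two vertices of a nondegenerate triangle, these equations make it vanish at the third. So $w=0$ everywhere, a contradiction.

There are thus arbitrarily small closed $2g$-dimensional balls centered at $\kappa$ that are mapped homeomorphically onto neighborhoods of $(y_v)$. Changing the conductances stretches the rectangles. This is a quasiconformal deformation of the marked surface, so for fixed $\beta$ the periods, and with them the gradients $\nabla\hat V_v$, depend continuously on the conductances. By Claim \ref{cl:degen}, the map $(\nabla\hat V_v)$ converges uniformly on such a ball to the map $(y_v)$. By Brouwer's theorem its image contains an open set once $\beta$ is large, and hence a rational point.
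\end{proof}

\begin{cl}\label{cl:level}
Let $x$ be generic and let $c=(k,l)$. There is a number $\lambda$, not the value of $\gamma$ at a vertex, with the following properties. The component $A$ of $\{\gamma>\lambda\}$ that reaches $\infty_l$ does not reach $\infty_{l'}$. The component $B$ of $\{\gamma<\lambda\}$ that reaches $\infty_k$ does not reach $\infty_{k'}$. Finally, $A$ and $B$ have a common boundary point if and only if $x$ is warm at $c$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl:level}]
Suppose $x$ is warm at $c$. Let $\lambda_+$ be the largest value of $\min\gamma$ on a simple path from $\infty_2$ to $\infty_4$. Let $\lambda_-$ be the smallest value of $\max\gamma$ on a simple path from $\infty_1$ to $\infty_3$. Two optimal paths meet by planarity, and they share an edge because $\Gamma$ is trivalent. On this edge $\lambda_+\leq\gamma\leq\lambda_-$, and $\gamma$ is not constant, so $\lambda_+<\lambda_-$. Any $\lambda$ strictly between them that is not a vertex value has the first two properties. Along the boundary of the face $c$ the function $\gamma$ increases from $\infty_k$ to $\infty_l$. The point where it equals $\lambda$ is on the boundary of both $A$ and $B$.

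Suppose instead that $x$ is cold at $c$. Then $\gamma$ decreases on some edge of that boundary path. Choose $\lambda$, not a vertex value, and points $y_+$ and $y_-$ of this edge with $\gamma(y_+)>\lambda>\gamma(y_-)$. Remove the face $c$. Then $\Gamma$ lies in a closed disc whose boundary contains, in order,
\[
\infty_k,\quad y_+,\quad y_-,\quad\infty_l,\quad\infty_{k'},\quad\infty_{l'}.
\]
Every vertex has an edge going up and an edge going down. So $y_+$ is joined within $\{\gamma>\lambda\}$ to $\infty_l$ or $\infty_{l'}$, and $y_-$ is joined within $\{\gamma<\lambda\}$ to $\infty_k$ or $\infty_{k'}$. Two such paths are disjoint. Of the four possibilities, only $(\infty_{l'},\infty_{k'})$ has endpoints that do not interlace.

Hence the component of $y_+$ reaches $\infty_{l'}$ and not $\infty_l$, and the component of $y_-$ reaches $\infty_{k'}$ and not $\infty_k$. This gives the first two properties. A common boundary point of $A$ and $B$ would give a path from $\infty_k$ to $\infty_l$ disjoint from the path from $y_+$ to $\infty_{l'}$. That is impossible, as their endpoints interlace.
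\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:asym}]
Fix $x\in X$ and $c=(k,l)$, and take $\lambda$ from Claim \ref{cl:level}. Choose $s>0$ so that no vertex value of $\gamma$ lies in $[\lambda-s,\lambda+s]$. Enlarge $A$ to a component of $\{\gamma>\lambda-s\}$, and $B$ to a component of $\{\gamma<\lambda+s\}$. Each still reaches only one end of $\Gamma$. Now $\partial A\cap B$ is nonempty exactly when $x$ is warm at $c$.

Take a surface from Claim \ref{cl:per}, and identify its graph with $\Gamma$ by rescaling each edge. Define subsets of $\Sigma$ by
\[
\hat A=\pr^{-1}(A)\cup\{p_l\},\qquad \hat B=\pr^{-1}(B)\cup\{p_k\}.
\]
Their boundaries are disjoint finite unions of circles. The potentials and $\gamma$ depend continuously on the conductances. So by Claim \ref{cl:degen}, for $P\in\partial\hat A$ and $Q\in\partial\hat B$,
\[
G(P)-G(Q)=-\beta_j\,(2s+o(1))\qquad(j\to\infty).
\]
Fix $j$ so large that $\pi(G(P)-G(Q))\leq-1$ for all these $P$ and $Q$, and that each $\hat V_u(x)-\hat V_v(x)$ has the same sign as $V_u(x)-V_v(x)$. One value of $j$ works for all the finitely many pairs $(x,c)$. We use the Fock weighting of this surface, which is doubly periodic.

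In Theorem \ref{thm:res}, move the contour for $P$ from a small circle about $p_l$ out to $\partial\hat A$. No pole is crossed, as $p_l$ is the only marked point in $\hat A$. Then move the contour for $Q$ out to $\partial\hat B$. This crosses the pole $Q=P$ when $P\in\hat B$, and no other. By \eqref{eq:diag},
\begin{equation}\label{eq:split}
\mathbb E\,h_c(f)=-\frac1{2\pi i}\int_{\partial\hat A\cap\hat B}(\eta_d+\nu)\;-\;\frac1{(2\pi i)^2}\oint_{\partial\hat A}\oint_{\partial\hat B}\Psi.
\end{equation}

Cut each circle at a point and fix a lift of it. On these lifts the theta functions and the factor $E(P,Q)^{-2}$ in $\Psi$ are bounded independently of $m$ and $m'$. Indeed, $t_m$ and $t_{m'}$ are real, $\theta$ is positive and periodic on $\mathbb R^g$, and the two contours are disjoint. Since $d=n\delta(x)+O(1)$, the remaining factor satisfies
\[
\Big|\exp\int_Q^P\eta_d\Big|=O\big(e^{n\pi(G(P)-G(Q))}\big)=O(e^{-n}).
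\]
So the double integral in \eqref{eq:split} is $O(e^{-n})$.

If $x$ is cold at $c$, the single integral is absent, and we are done. If $x$ is warm, it runs over at least one circle. Consider a circle over the edge dual to $uv$. There $\gamma$ decreases as we leave $A$, so the flux of $G$ out of $\hat A$ is $-2|\hat V_u(x)-\hat V_v(x)|$. The circle therefore contributes
\[
n\,|\hat V_u(x)-\hat V_v(x)|+O(1)
\]
to \eqref{eq:split}. The coefficient of $n$ is positive for every circle, and the lemma is proved.
\end{proof}

\section{Limit shapes of periodic weightings}

We now show that inscribed sets are the only possibilities. For this we work with the macroscopic temperate zone, which is defined for every doubly periodic weighting $w$.

We use the variational principle of Cohn, Kenyon, and Propp \cite{CKP}, in the periodic form of \cite{KOS,Ku}. It says that $h_c/n$ converges uniformly, in probability, to a Lipschitz function $u_c$ on $D$. Use the coordinates $(\delta_k,-\delta_l)$ to identify $D$ with $[0,1]^2$. Then $u_c$ minimizes $\int\sigma(\nabla u)$ among functions with the same boundary values and with gradient in $[0,1]^2$. The surface tension $\sigma$ is convex, and it is strictly convex in $(0,1)^2$. Let $K_c$ be the closure of $\{u_c>0\}$, and put
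\[
K(w)=K_\cN\cap K_\cW\cap K_\cS\cap K_\cE .
\]
This is what remains of $D$ when the relative interiors of the four corner facets are removed.

\begin{thm}\label{thm:class}
In the Hausdorff metric, the closure of the collection of sets $K(w)$, as $w$ ranges over the doubly periodic weightings, is exactly the collection of inscribed sets.
\end{thm}

\begin{proof}
For the weighting in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:asym} shows that every $u_c$ is positive on $Y$. It also shows that $u_c$ vanishes on $X_c$, and hence on a neighborhood of $F_c$. So $K(w)$ is within $\epsilon$ of $K$. Since a limit of inscribed sets is inscribed, it remains to prove that every $K(w)$ is inscribed.

We first show that $\{u_c>0\}$ is convex. In the coordinates above, $u=u_c$ is nondecreasing in each variable and vanishes on the axes. Suppose that $u$ is positive at $y$ and $z$ and zero at a point $x$ between them. By monotonicity we may assume $y_1<z_1$ and $y_2>z_2$. Move $y$ and $z$ a little in the direction $(-1,-1)$, keeping $u$ positive at both. Then $x$ is interior to the right triangle with vertices $y$, $z$, and $(z_1,y_2)$, and $u$ is bounded below by a positive constant on the two legs.

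Let $\psi$ be an affine function that vanishes on the hypotenuse and has a small gradient in $(0,1)^2$, so that $\psi\leq u$ on the boundary of the triangle. The open subset $O$ of the triangle where $u<\psi$ contains $x$. The mean of $\nabla u$ over $O$ is $\nabla\psi$, but $\nabla u$ is not almost everywhere equal to $\nabla\psi$ there. By Jensen's inequality, replacing $u$ with $\psi$ on $O$ strictly lowers $\int\sigma(\nabla u)$. This is a contradiction. So each $K_c$ is convex, and so is $K(w)$.

By symmetry it is now enough to show that $K(w)$ meets side $1$. From \eqref{eq:margins},
\[
u_\cS-u_\cN=x_2,\qquad u_\cW-u_\cE=x_1,\qquad u_\cN+u_\cE=\delta_1(x).
\]
By the first two identities, each $K_c$ contains the half of $D$ opposite $c$. So $K_\cS$ and $K_\cW$ contain side $1$, while $K_\cN$ and $K_\cE$ each contain one of its endpoints. By the third, the closed sets $K_\cN$ and $K_\cE$ cover $D$. As side $1$ is connected, they have a common point on it.
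\end{proof}

\section{Speculation on other inverse problems}

We have not proved anything about the following questions.

\subsection{Exact realization}
The theorem of \cite{HM} realizes each shape exactly, using stationary ergodic weights. It would be good to know which inscribed sets are exactly the temperate zones of stationary ergodic weightings. Our construction does not pass to the limit, since we have no control over the period or over the ratios of the weights as $\epsilon\to0$. How fast must these grow?

\subsection{The interior}
We prescribe only the outer boundary of the temperate zone. Our surfaces are nearly degenerate, and by analogy with \cite{BB2} we expect most of the zone to be gaseous. Can an arbitrary inscribed set be approximated by a zone that is mostly liquid? More ambitiously, which functions $u_\cN$ are limits of limit shapes? The argument for Theorem \ref{thm:class} shows that such a function cannot have a strict interior extremum after an affine function of admissible slope is subtracted. We do not know whether this is the only obstruction.

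\end{document}
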